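\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\PN}{\mathbf P_N}
\newcommand{\QN}{\mathbf Q_N}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A space-filling Loewner embedding of the continuum random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Healey and Menon embedded finite binary trees in the half-plane by a Loewner evolution whose driving points branch and repel by Coulomb's law. They proposed that a scaling limit of their construction should embed the continuum random tree as a growth process. We construct this limit whenever the angle between sibling edges exceeds $2\pi/5$. This range contains the equiangular embedding.

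The embeddings of conditioned Galton-Watson trees converge uniformly to a H\"older continuous map, which is a function of the limiting tree. This map is injective on the skeleton, and it draws each point of the skeleton at a Loewner time equal to its distance from the root. It is also space-filling: every hull is the closure of its interior.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The chordal Loewner equation
\begin{equation}\label{loewner}
\dot g_t(z)=\int_\R\frac{\mu_t(dx)}{g_t(z)-x},\qquad g_0(z)=z,
\end{equation}
turns a time-dependent finite measure $\mu_t$ on $\R$ into a growing family of hulls $K_t$ in the upper half-plane $\HH$. The hull $K_t$ consists of the points whose trajectories reach $\R$ by time $t$, and $g_t$ maps $H_t=\HH\setminus K_t$ conformally onto $\HH$.

Healey and Menon \cite{HM} took for $\mu_t$ the empirical measure of particles that branch along a given binary tree and repel by Coulomb's law. They proved that the hull is then a copy of the tree, in which the points at distance $t$ from the root appear at time $t$. They also studied subsequential limits of the driving measure when the tree converges to the continuum random tree (CRT). They left open the question that motivates the construction: do the embedded trees converge, and does their limit embed the CRT?

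We answer this question when the angle between sibling edges is larger than $2\pi/5$. The answer has three parts.
\begin{enumerate}
\item[(a)] The embeddings converge uniformly to a H\"older continuous map $\Gamma$ of the CRT. The images of balls about the root are the hulls of a Loewner chain.
\item[(b)] The branches of the CRT are mapped to simple curves that meet only where they meet in the tree. Loewner time equals distance from the root.
\item[(c)] The image of $\Gamma$ fills a region of the plane.
\end{enumerate}
Thus the CRT is embedded in the sense that is familiar from the mating of trees \cite{DMS}: the skeleton is embedded injectively, and only leaves are identified with other points. By (c), this cannot be improved to a homeomorphism.

\subsection{Random trees}
For a point $v$ of a rooted real tree $\T$, let $|v|$ be its distance from the root, which we call its height. Let $v_s$ be its ancestor at height $s\wedge|v|$, and put $\T_{[0,t]}=\{v:|v|\le t\}$. The \emph{skeleton} is the set of points that have a strict descendant. The other points are leaves.

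Let $N$ be odd and put $n=\sqrt N$. Under $\PN$, let $\T_N$ be a critical binary Galton-Watson plane tree with exponential lifetimes of mean $1/n$, conditioned to have $N$ individuals. Let $p_N:[0,1]\to\T_N$ trace its contour at constant speed, and put $e_N=|p_N|$. It is classical \cite{Aldous,Pitman} that
\begin{equation}\label{crt}
e_N\longrightarrow e\qquad\text{in distribution in }C[0,1],
\end{equation}
where $e$ is twice a normalized Brownian excursion. The CRT is the tree $\T$ coded by $e$, and $p:[0,1]\to\T$ denotes the quotient map. Let $\ell^t$ be the local time measure of $e$ at level $t$. It is carried by $\{e=t\}$, is weakly continuous in $t$, and is normalized so that $\int\ell^t\,dt$ is Lebesgue measure on $[0,1]$.

\subsection{Coulombic repulsion and the branching angle}
Fix $\alpha>0$. The individuals alive at time $t$ are numbered from left to right and carry positions $U_1(t)\le U_2(t)\le\cdots$. The first individual starts at $0$, and children start at the position of their parent. The dynamics and the driving measure are
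\begin{equation}\label{coulomb}
\dot U_j=\frac\alpha n\sum_{k\ne j}\frac1{U_j-U_k},\qquad
\mu^N_t=\frac1n\sum_j\delta_{U_j(t)}.
\end{equation}
The positions define a continuous function $U_N:\T_N\to\R$. We use the tree embedding theorem \cite[Theorem 1]{HM} in the following form. Almost surely there is a continuous injection $\Gamma_N:\T_N\to\HH\cup\{0\}$ such that the hull of $\mu^N$ at time $t$ is $\{\Gamma_N(v):0<|v|\le t\}$, and $g^N_s(\Gamma_N(v))\to U_N(v)$ as $s\uparrow|v|$.

The parameter $\alpha$ sets the angles. The map $z^{1-2a}(z^2-c^2)^a$ produces two slits at angles $\theta=a\pi$ and $\pi-\theta$. Its capacity is $ac^2$ and its critical points are $\pm c\sqrt{1-2a}$. Two particles born at time $0$ generate capacity $2t/n$ and sit at $\pm\sqrt{\alpha t/n}$. Hence $\theta=2\pi/(\alpha+4)$, and sibling edges of the embedded tree meet at the angle
\[
2\pi-4\theta=\frac{2\pi\alpha}{\alpha+4}.
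\]
The equiangular embedding corresponds to $\alpha=2$. The value $\alpha=1$ gives the angle $2\pi/5$ of geodesic Laplacian growth \cite{CM}.

\begin{remark}
This computation agrees with the general wedge formula in \cite[\S2.1]{HM}. In the arXiv version of that paper, Example 1 and Theorem 1 assign to each angle a value of $\alpha$ that is smaller by a factor $2$. Our proofs use only \eqref{coulomb}, and do not depend on the formula for the angle.
\end{remark}

\subsection{The main theorems}
From now on we assume that $\alpha>1$.

\begin{theorem}[Scaling limit]\label{thm:limit}
There are continuous maps $U:\T\to\R$ and $\Gamma:\T\to\overline\HH$, which are measurable functions of $e$, such that
\[
(e_N,\,U_N\circ p_N,\,\Gamma_N\circ p_N)\longrightarrow(e,\,U\circ p,\,\Gamma\circ p)
\]
in distribution for the uniform topology. Almost surely $\Gamma$ is H\"older continuous, and the hulls generated by $\mu_t=(U\circ p)_*\ell^t$ are
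\[
K_t=\Gamma(\T_{[0,t]})\cap\HH,\qquad t\ge0.
\]
\end{theorem}

\begin{theorem}[Embedding of the skeleton]\label{thm:embed}
Almost surely $\Gamma$ is injective on the skeleton of $\T$. Every skeleton point $v$ other than the root satisfies $\Gamma(v)\in K_{|v|}\setminus K_s$ for all $s<|v|$.
\end{theorem}

In particular, $\Gamma$ is a homeomorphism on every subtree spanned by finitely many skeleton points, and the graph distance on such a subtree can be read from the Loewner chain.

\begin{theorem}[Space filling]\label{thm:fill}
Almost surely, for every $t>0$ the hull $K_t$ is the closure in $\HH$ of its interior. In particular it has positive area.
\end{theorem}

Here is the reason for the condition $\alpha>1$. Let $F$ be the velocity of the trajectory $g_t(z)$. If $z$ is being sealed off in a pocket of the hull, then in the time scale $s=-\log\Im g_t(z)$ the velocity behaves like a solution of
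\[
dF=(\alpha-1)F\,ds+dB .
\]
For $\alpha>1$ this process grows exponentially, whereas an a priori estimate shows that $F$ grows at most like a power of $s$. So pockets are never sealed off. In \S\ref{sec:derivative} we turn this observation into a supermartingale, which gives a H\"older estimate for $g_t^{-1}$.

We do not treat $\alpha\le1$. In particular we do not treat $\alpha=1$, the value used for the superprocess limits in \cite{HM}. Nor do we add Brownian noise to \eqref{coulomb}.

\subsection{Earlier work}
The closest earlier work is \cite{HM}. Up to normalization, $\mu_t$ is the limit of driving measures that is studied there under the name conditioned Dyson superprocess. Without branching, the hulls of many Coulomb particles have deterministic limits governed by the complex Burgers equation \cite{dMS,HK}. Two other ways of placing the CRT in the plane are known. Lin and Rohde \cite{LR} realize it as a dendrite by conformal welding. In \cite{DMS,IG4} it appears as a space-filling tree of flow lines of the Gaussian free field. Neither construction arises from the growth rule \eqref{coulomb}.

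Several ideas below are adapted from other settings. We follow the Stieltjes transform along characteristics, as in \cite{Biane,HL}. The chaining argument for lineages is modelled on the one for super-Brownian motion \cite{DIP}. The passage from derivative estimates to continuity follows Rohde and Schramm \cite{RS}. The functional in \S\ref{sec:fill} is suggested by formulas for connection probabilities in the metric graph free field \cite{ALS,LW}.

\section{The branching particle system}\label{sec:particles}

This section bounds the density of the driving measure and the speed of the particles. We drop the index $N$ wherever only the finite system occurs. Constants $c,C$ may depend on $\alpha$ and on the cutoff $M$ introduced below, but not on $N$. A dyadic number is a negative integer power of $2$.

\subsection{Martingales and conditioning}
Let $\PP$ be the law of the system without the conditioning on size. Under $\PP$ each particle, at rate $n$, dies or splits with equal probability. We call these times \emph{events}. Put $\NN=n\PP$, let $m_t=\mu_t(\R)$, and let $\zeta$ be the extinction time. The mass $m_t$ is a martingale, and a particle has descendants after a time $\tau$ with probability at most $2/(n\tau)$. Hence
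\begin{equation}\label{basic}
\NN[m_t]=1,\qquad\NN(\sup\nolimits_t m_t\ge b)\le1/b,\qquad\NN(\zeta>\tau)\le2/\tau.
\end{equation}
More generally, suppose that each particle carries an adapted weight $w_j$, which is absolutely continuous in time and is inherited by its children. Then
\begin{equation}\label{weights}
\frac1n\sum_jw_j(t)-\int_0^t\frac1n\sum_j\dot w_j(s)\,ds
\end{equation}
is a local martingale.

Let $\sigma_M$ be the first time at which $t\ge M$ or $m_t\ge M$. Let $\lambda_b=\sup\{t:m_t\ge b\}$, with $\sup\emptyset=0$. The next lemma transfers estimates from $\NN$ to $\PN$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item[(i)] $\PN(\sigma<\lambda_b)\le Cb^{-2}\,\NN(\sigma<\infty)$ for every stopping time $\sigma$.
\item[(ii)] $\PN(\sigma_M\le\zeta)\to0$ as $M\to\infty$, uniformly in $N$.
\item[(iii)] With $\PN$-probability tending to one as $b_0\to0$, uniformly in $N$, we have $\lambda_{b/2}-\lambda_b\le\sqrt b$ for all dyadic $b\le b_0$. In that case $\zeta-\lambda_b\le4\sqrt b$ for these $b$.
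\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replace $\sigma$ by the first time $t\ge\sigma$ with $m_t\ge b$, when $k\ge bn$ particles are alive. By Kemperman's formula \cite[Ch.~6]{Pitman}, their total progeny equals $R$ with probability
\[
\frac kR\,P(S_R=-k)\le CkR^{-3/2}e^{-ck^2/R}\le Ck^{-2},
\]
where $S$ is simple random walk. The same formula shows that the tree has size $N$ with probability at least $cn^{-3}$. So the density of $\PN$ with respect to $\PP$ at time $\sigma$ is at most $Cn/b^2$.

(ii) The height is tight by \eqref{crt}, and (i) gives $\PN(\sup m_t\ge M)\le CM^{-3}$.

(iii) If $\lambda_{b/2}-\lambda_b>\sqrt b$, then $0<m_t<b$ throughout some interval $[j,j+1]\sqrt b/2$, $j\in\Z$, that ends before $\lambda_{b/2}$. A population of mass less than $b$ survives for a time $4b$ with probability at most $1/2$. So for a given $j$ this event has $\NN$-measure at most $Cb^{-1}2^{-1/(8\sqrt b)}$. Apply (i), sum over $b$ and over the intervals in $[0,M]$, and use (ii).
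\end{proof}

\subsection{The density of the driving measure}
Write
\[
f_t(z)=\int\frac{\mu_t(dx)}{z-x},\qquad h_t=-\Im f_t,\qquad\phi_t=g_t^{-1}.
\]
Symmetrizing \eqref{coulomb} shows that $\partial_tf=-\alpha ff'-\alpha n^{-2}\sum_k(z-U_k)^{-3}$ between events. Let $Z=X+iY$ solve $\dot Z=\gamma f_t(Z)$ for a constant $\gamma$, and put $F=f_t(Z)$. Then
\begin{equation}\label{Fdot}
\dot F=(\gamma-\alpha)Ff_t'(Z)-\frac{\alpha}{n^2}\sum_k\frac1{(Z-U_k)^3}
\end{equation}
between events. For each $k$ and each sign, $F$ jumps by $\pm1/(n(Z-U_k))$ at rate $n/2$. Loewner trajectories correspond to $\gamma=1$.

We often use the following elementary facts. Since $\dot Y=-\gamma h_t(Z)$ and $h_t(Z)\le m_t/Y$, the quantity $Y^2$ decreases at rate at most $2\gamma m_t$. Since $|f'_t(Z)|\le h_t(Z)/Y$, the modulus of the derivative of the flow map lies between $Y_t/Y_0$ and $Y_0/Y_t$.

Put $\Lambda(y)=\log^3(1/y)$ and
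\[
T_y=\inf\Big\{t:\ \sup_x\int\frac{\mu_t(dx')}{|x-x'|+y}\ge\Lambda(y)\Big\}.
\]
Before time $T_y$ we have $|f_t(z)|\le2\Lambda(y)$ whenever $\Im z\ge y$.

\begin{lemma}\label{lem:density}
For all $M$ and $q$ there is $y_0>0$ such that $\NN(T_y<\sigma_M)\le y^q$ whenever $n^{-1/2}\le y\le y_0$.
\end{lemma}

\begin{proof}
Take $\gamma=\alpha$ in \eqref{Fdot}, and let $G_t$ be the corresponding flow map. Write $h=h_t(Z)=\sum_kJ_k$, where $J_k=Y/(n|Z-U_k|^2)$. Suppose that $Y\ge1/n$, so that $J_k\le h\wedge1$. Since $|\Im(Z-U_k)^{-3}|\le3Y|Z-U_k|^{-4}$,
\[
|\dot h|\le\frac{3\alpha}Y\sum_kJ_k^2\le6\alpha\frac hY\tanh h,
\qquad n\sum_k(\cosh J_k-1)\le n\sum_kJ_k^2\le\frac hY.
\]
The drift of $\sinh h$ is therefore at most $(1+6\alpha)(h/Y)\sinh h$. As $\dot Y=-\alpha h$, the process $Y^7\sinh h$ is a supermartingale until $Y$ reaches $1/n$. If it starts from $z$, its initial value is at most $2(\Im z)^8/(n|z|^2)$.

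Put $L=\log^{3/2}(1/y)$. Suppose that $h_t(w)\ge L$ for some $t<\sigma_M$ and $\Im w\ge y$. By the maximum principle we may take $\Im w=y$. We have $\Im G_t^{-1}(w)\le C$ and $|(G_t^{-1})'(w)|\ge cy$. By Koebe's theorem, $G_t^{-1}$ maps the disc of radius $y/2$ about $w$ onto a set that contains a point $z$ of a fixed lattice $cy^2\Z^2$. Here $y/2\le\Im z\le C$. By Harnack's inequality, the supermartingale started from $z$ reaches $(y/2)^7\sinh(L/3)$. Summing the maximal inequality over the lattice bounds the $\NN$-measure of this event by $Cy^{-11}e^{-L/3}$.

Outside this event, $\mu_t([x-r,x+r])\le2rh_t(x+ir)\le2rL$ for all $r\ge y$. The integral in the definition of $T_y$ is then at most $CL\log(1/y)+M<\Lambda(y)$.
\end{proof}

If $T_y<\infty$, then $m_{T_y}\ge y$, and so $T_y<\lambda_y$. Lemma \ref{lem:transfer} now shows that, with $\PN$-probability tending to one as $y_0\to0$, uniformly in $N$,
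\begin{equation}\label{Tinfty}
T_y=\infty\quad\text{for all dyadic }y\in[n^{-1/2},y_0].
\end{equation}

\subsection{The motion of lineages}

\begin{lemma}\label{lem:lineage}
For each $\eps>0$ there is $C$ such that for all large $N$, with $\PN$-probability at least $1-\eps$,
\[
|U(v)-U(v')|\le C\big(d(v,v')+n^{-1/2}\big)^{3/4}\qquad\text{for all }v,v'\in\T_N.
\]
\end{lemma}

\begin{proof}
Fix a small dyadic $y\ge n^{-1/2}$, a time $s\in y\Z\cap[0,M]$, and $x\in y\Z$. Write $\Lambda=\Lambda(y)$. Let $\A$ consist of the descendants of the particles that lie in $(-\infty,x]$ at time $s$. Put $w_j=e^{(U_j-x)/y}$ and $W^x=n^{-1}\sum_{j\in\A}w_j$. Particles outside $\A$ push those in $\A$ to the left. Using $1-e^{-r}\le2r/(1+r)$, we find that before $T_y$,
\[
\dot W^x\le\frac\alpha{n^2y}\sum_{\substack{j,k\in\A\\ j>k}}\frac{w_j-w_k}{U_j-U_k}\le\frac{2\alpha\Lambda}{y}W^x.
\]
By \eqref{weights}, $e^{-2\alpha\Lambda(t-s)/y}\sum_xW^x_t$ is a supermartingale from time $s$ until $T_y$. Its value at time $s$ is at most $2m_s$.

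Call a particle at time $t\in[s,s+y]$ \emph{fast} if its lineage has moved by at least $4\alpha\Lambda y$ since time $s$. A fast particle contributes at least $e^\Lambda/n$ to this supermartingale or to its mirror image. Before $T_y$ we therefore have the following bounds.
\begin{enumerate}
\item[(a)] The event that a fast particle at time $s+y$ has descendants at time $s+2y$ has $\NN$-measure at most $8e^{-\Lambda}/y$.
\item[(b)] The event that there is a fast particle at some time in $[s,s+y]$ has $\NN$-measure at most $4ne^{-\Lambda}$.
\end{enumerate}
If $s+3y\le\zeta$, then $s+2y<\lambda_{y^2/32}$ on the event in Lemma \ref{lem:transfer}(iii). So we may transfer (a) to $\PN$ at the cost of a factor $Cy^{-4}$. We use (b) only at the smallest scale $y_n$, and transfer it at the cost of a factor $Cn^2$. As $e^{-\Lambda}$ is smaller than any power of $y$, we may sum over $s$ and over $y\le y_0$.

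With probability at least $1-\eps$, then, every lineage moves by at most $Cy^{3/4}$ across $[s,s+y]$, provided that it lasts until time $s+3y$. At scale $y_n$ this holds with no proviso, and also across subintervals. Given $v$ and $r<|v|$, cover $[r,|v|]$ by the maximal dyadic intervals $[s,s+y]\subset[r,|v|]$ with $y_n\le y\le y_0$ and $s+3y\le|v|$. A bounded number of intervals is used at each scale. What remains has length at most $5y_n$. Summing gives $|U(v)-U(v_r)|\le C(|v|-r+n^{-1/2})^{3/4}$, and the lemma follows.
\end{proof}

In particular $\sup|U|$ is tight. From now on we also stop $\sigma_M$ when a particle leaves $(-M,M)$. The statements above remain true.

\section{The scaling limit of the driving function}\label{sec:driving}

We construct $U$ by comparison with a regularized system, which depends continuously on the contour function. Let $\kappa_N$ be the total length of $\T_N$ divided by $n$, so that $\kappa_N\to1$ in probability. The measure $dt\,\mu^N_t(dx)$ is the image of $\kappa_N\,du$ under $(e_N,U_N\circ p_N)$.

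\begin{proposition}\label{prop:driving}
There is a continuous $U:\T\to\R$, which is a measurable function of $e$, such that $(e_N,U_N\circ p_N)\to(e,U\circ p)$ in distribution.
\end{proposition}

\begin{proof}
{\em Step 1.} For dyadic $y$, define a second set of positions on the same tree $\T_N$ by
\[
\dot V_j=\frac\alpha n\sum_{k\ne j}\frac{\sgn(j-k)}{|V_j-V_k|+y}.
\]
This flow preserves the order of the particles. Let $V(u,t)$ be the position of the ancestor $p_N(u)_t$. Then
\begin{equation}\label{volterra}
V(u,t)=\alpha\kappa_N\int_0^1\frac{\one\{e_N(u')<t\wedge e_N(u)\}\,\sgn(u-u')}{|V(u,e_N(u'))-V(u',e_N(u'))|+y}\,du'.
\end{equation}
The ancestors of $p_N(u)$ do not contribute, because their two visits by the contour cancel.

The integrand is bounded and is Lipschitz in $V$. The image of Lebesgue measure under $e$ has no atoms. By Picard iteration, equation \eqref{volterra} with $(e,1)$ in place of $(e_N,\kappa_N)$ has a unique continuous solution. If $e_N\to e$ uniformly and $\kappa_N\to1$, this solution satisfies \eqref{volterra} up to an error that tends to zero uniformly. Gr\"onwall's inequality then shows that $V_N^y=V(\cdot,\infty)$ converges uniformly to a function $V^y$ determined by $e$.

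{\em Step 2.} Put $D=n^{-1}\sum_j(U_j-V_j)^2$. For $j>k$ write $a=U_j-U_k$ and $b=V_j-V_k$. Between events,
\[
\dot D=\frac{2\alpha}{n^2}\sum_{j>k}\frac{(a-b)(b+y-a)}{a(b+y)}.
\]
A summand is positive only if $b<a<b+y$, and it is then at most $2y/(a+y)$. So $\dot D\le2\alpha y\Lambda(y)m_t$ before $T_y$. By \eqref{basic} and \eqref{weights},
\[
\NN\big(D_t\ge\sqrt y\text{ for some }t<T_y\wedge\sigma_M\big)\le C\sqrt y\,\Lambda(y).
\]
For fixed $b_0$, Lemma \ref{lem:transfer} and \eqref{Tinfty} show that $\sup_{t<\lambda_{b_0}}D_t\le\sqrt y$ with $\PN$-probability tending to one, as $N\to\infty$ and then $y\to0$. Moreover $\kappa_N\operatorname{Leb}\{e_N>\lambda_{b_0}\}\le b_0\zeta$. Hence
\[
\lim_{y\to0}\limsup_{N\to\infty}\mathbf E_N\int_0^1|U_N\circ p_N-V_N^y|\wedge1\,du=0.
\]

{\em Step 3.} By \eqref{crt} and Lemma \ref{lem:lineage}, the pairs $(e_N,U_N\circ p_N)$ are tight. In any subsequential limit, the second coordinate has the form $U\circ p$. By Steps 1 and 2 it is the limit in measure of $V^y$ as $y\to0$. This identifies it as a function of $e$.
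\end{proof}

We record some properties of the limit. By Lemma \ref{lem:lineage}, $U$ is $\frac34$-H\"older. It inherits from $U_N$ the property of being nondecreasing along each level, in the contour order. The bound \eqref{Tinfty} passes to the limit for almost every $t$, and then for every $t$ by continuity of $\mu_t$. Thus, with a random constant $C$,
\begin{equation}\label{logbound}
\sup_{t,x}\int\frac{\mu_t(dx')}{|x-x'|+y}\le C\log^3(2/y),\qquad0<y\le1.
\end{equation}
In particular no $\mu_t$ has an atom.

Realize the convergence almost surely, together with $\kappa_N\to1$. Then the paths $r\mapsto U_N(p_N(u)_r)$ converge uniformly in $(u,r)$, since a limit of contour times of ancestors is a contour time of an ancestor. Loewner trajectories satisfy
\[
Z_t-Z_s=\kappa_N\int_0^1\frac{\one\{s<e_N(u)<t\}}{Z_{e_N(u)}-U_N(p_N(u))}\,du.
\]
By Gr\"onwall's inequality they converge as long as the limiting trajectory stays in $\HH$. For the same reason $\phi^N_t(w)\to\phi_t(w)$ uniformly for $t\ge0$ and $\Im w\ge y>0$. The derivatives converge as well.

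It is sometimes convenient to relax the conditioning. Let $\QN$ be $\PP$ conditioned on a size in $[N,2N]$, with the same $n$. Then
\begin{equation}\label{mixture}
\QN\le C\,\NN.
\end{equation}
Given that the size is $N'$, the system is the one under $\mathbf P_{N'}$, with space and time dilated by $\sqrt{N'/N}$. So under $\QN$ it converges to the same limit, dilated by an independent factor in $[1,\sqrt2]$. The almost sure properties proved below are invariant under dilation. We may therefore prove them for the limit under $\QN$, and we suppress the factor when we do so.

\section{Derivative estimates}\label{sec:derivative}

This section contains the estimate on which all three theorems rest. For a Loewner trajectory $Z_t=g_t(z)$, put
\[
R_t=\frac{Y_t}{|g_t'(z)|}=Y_t\,|\phi_t'(Z_t)|.
\]
This is half the conformal radius of $H_t$ at $z$, so it is nonincreasing. We show that $Y_t$ cannot be much smaller than a power of $R_t$. Set
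\[
a=\frac{\alpha-1}8,\qquad\delta=\frac{a}{2(\alpha+2)},\qquad
\Psi(F)=\Big(\frac2{\alpha-1}+|F|^2\Big)^{-1/2}.
\]

\begin{lemma}\label{lem:lyapunov}
There is $C_0$ such that, under $\PP$, the process $Y^{-a}R^{\alpha-1}\Psi(F)$ is a supermartingale until $Y$ reaches $C_0/n$.
\end{lemma}

\begin{proof}
Put $\omega_k=1/(n|Z-U_k|^2)$ and $\vartheta_k=\arg(Z-U_k)$. Then
\[
f_t'(Z)=-\sum_k\omega_ke^{-2i\vartheta_k},\qquad
\frac{\dot Y}Y=-\sum_k\omega_k,\qquad
\frac{\dot R}R=-2\sum_k\omega_k\sin^2\vartheta_k.
\]
The derivatives of $\Psi$ of order at most three are bounded by $C\Psi$, and the jumps of $F$ are at most $1/(nY)$. By \eqref{Fdot} with $\gamma=1$ and Taylor's formula, the drift of $\Psi(F)$ is
\[
\sum_k\omega_k\Big((\alpha-1)D\Psi[Fe^{-2i\vartheta_k}]+\tfrac12D^2\Psi[e^{-i\vartheta_k},e^{-i\vartheta_k}]+O\Big(\frac\Psi{nY}\Big)\Big).
\]
Let $q=|F|^2\Psi^2\in[0,1)$, so that $\Psi^2=(\alpha-1)(1-q)/2$. The first term in the bracket is
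\[
-(\alpha-1)q\cos(2\vartheta_k)\,\Psi\le(\alpha-1)(-q+2\sin^2\vartheta_k)\Psi.
\]
The second is at most
\[
\tfrac12\Psi^3(3q-1)=\tfrac{\alpha-1}4(1-q)(3q-1)\Psi\le(\alpha-1)\big(q-\tfrac14\big)\Psi.
\]
The factor $R^{\alpha-1}$ cancels the terms $\sin^2\vartheta_k$, and the factor $Y^{-a}$ adds $a$ to each bracket. So the drift of the product, divided by the product, is at most $(-a+C/(nY))\sum_k\omega_k$.
\end{proof}

\begin{proposition}\label{prop:derivative}
For each $M$ there is $y_0>0$ with the following property. For $n^{-1/2}\le y\le y_0$ there is a stopping time $T'_y$ such that $\NN(T_y'<\sigma_M)\le y^{a/3}$ and
\begin{equation}\label{deriv}
|\phi_t'(w)|\le\frac{y^\delta}{\Im w}\qquad\text{for }t\le T'_y,\ 0<\Im w\le y.
\end{equation}
\end{proposition}

\begin{proof}
Put $r=y^\delta$. Suppose that the inequality fails at $(t,w)$. By Koebe's theorems, $\phi_t$ maps the disc of radius $\Im w/2$ about $w$ onto a set containing a point $z\in\frac r8\Z^2$. This point has $Y_t\le3y/2$ and $R_t\ge c_1r$, with $c_1$ universal. In particular $\Im z\ge c_1r$, so at some earlier time $Y=2y$ and $R\ge c_1r$. Let $T_y'$ be the first time at which this occurs for a point of $\frac r8\Z^2$. Then \eqref{deriv} holds.

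Only $Cr^{-2}$ lattice points can produce $T_y'<\sigma_M$. Indeed, we need $\Im z\le C$. Also, a trajectory with $|\Re z|\ge2M$ moves away from $[-M,M]$, and its imaginary part decreases by at most a bounded factor.

Fix one of these points. Start the supermartingale of Lemma \ref{lem:lyapunov} when $\int_0^tm_s\,ds$ reaches $3c_1^2r^2/8$. By \eqref{basic}, the event that this happens has $\NN$-measure at most $C/r$. At that time $Y\ge\Im z/2$ and $R\le\Im z$, so the supermartingale is at most $C$. If this point realizes $T_y'$ before $T_y\wedge\sigma_M$, the supermartingale reaches $cy^{-a}r^{\alpha-1}/\Lambda(y)$. Hence
\[
\NN(T_y'<T_y\wedge\sigma_M)\le Cr^{-3}\,\Lambda(y)\,y^ar^{1-\alpha}=C\Lambda(y)\,y^{a/2}.
\]
Lemma \ref{lem:density} completes the proof.
\end{proof}

\begin{corollary}\label{cor:holder}
Almost surely the limiting chain satisfies $|\phi_t'(w)|\le C(\Im w)^{\delta-1}$ for all $t$ and $\Im w\le1$, with a random $C$. The maps $\phi_t$ extend continuously to $\overline\HH$. On bounded sets they are $\delta$-H\"older in $w$ and $\frac\delta2$-H\"older in $t$.
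\end{corollary}

\begin{proof}
For $y/2\le\Im w\le y$, the inequality \eqref{deriv} passes to the limit. By \eqref{mixture}, it holds in the limit for all $t$ and all dyadic $y\le y_0$, outside an event of probability at most $Cy_0^{a/3}+\limsup_N\QN(\sigma_M\le\zeta)$. Let $y_0\to0$ and then $M\to\infty$. This proves the derivative bound, and regularity in $w$ follows by integration. For regularity in time, use $|\partial_t\phi_t|=|\phi_t'f_t|\le Cy^{\delta-2}$ at height $y=|t-t'|^{1/2}$.
\end{proof}

We now define
\[
\Gamma(v)=\phi_{|v|}(U(v)),\qquad v\in\T.
\]
This map is $\frac\delta2$-H\"older and is a measurable function of $e$. By construction $\Gamma(v)\notin H_{|v|}$.

We also need the following standard consequence of the Beurling estimate \cite[\S3.8]{Lawler} and Koebe's theorem. For any hull, if $\eta\subset H_t$ is a connected set contained in $\{\Im z\le A\}$ with $\diam\eta\le A$, then
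\begin{equation}\label{beurling}
\diam g_t(\eta)\le C\sqrt{A\diam\eta}
\end{equation}
with a universal constant.

\section{Convergence of the embeddings and the proof of Theorem \ref{thm:limit}}

Proposition \ref{prop:derivative} stops at scale $n^{-1/2}$, and its transfer to $\PN$ deteriorates near the extinction time. We first deal with microscopic scales. For these a crude estimate is enough. Put $\tau_*=n^{-40}$ and $y_*=n^{-61}$.

\begin{lemma}\label{lem:lift}
With $\PN$-probability tending to one, the following hold for every $v\in\T_N$, where $t=|v|$ and $Z_r=g_r(\Gamma_N(v))$.
\begin{enumerate}
\item[(i)] $|Z_{t-\tau}-U_N(v)|\le Cn^{9/2}\sqrt\tau$ for $0<\tau\le\tau_*\wedge t$.
\item[(ii)] If $t\ge\tau_*$, then $\Im Z_{t-\tau_*}\ge y_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PN$ the lifetimes are independent exponential variables of rate $n$. With probability $1-O(n^5\tau_*)$, the event times are therefore more than $\tau_*$ apart from each other and from $0$. We work on this event.

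There are at most $n^2$ particles. If $d$ is the smallest gap between them, \eqref{coulomb} gives
\[
\dot d\ge\frac{2\alpha}{nd}\Big(1-\sum_{j<n^2}\frac1{j(j+1)}\Big)\ge\frac{2\alpha}{n^3d}.
\]
So at a time $\tau$ after the last event, all gaps are at least $n^{-3/2}\sqrt\tau$. All speeds are then at most $Cn^{5/2}\tau^{-1/2}$. In particular, lineages move by at most $Cn^{5/2}\sqrt\tau$ in a time $\tau\le\tau_*$.

(i) During $[t-\tau,t]$, the points within $\sqrt\tau$ of a particle are covered by $n^2$ fixed discs of radius $Cn^{5/2}\sqrt\tau$. Outside these discs $Z$ has speed at most $n/\sqrt\tau$. So the range of $\Re Z$ has length at most $Cn^{9/2}\sqrt\tau$. Also $\Im Z\le\sqrt{2n\tau}$.

(ii) There is $\eta\in\{\tau_*,\tau_*^2\}$ such that $(t-\eta,t-\eta^2)$ contains no event. Put $t_1=t-\eta^2$, $t_0=t_1-\eta^{3/2}$ and $\xi_r=Z_r-U_N(v_r)$. On $(t_0,t_1)$ all gaps are at least $cn^{-3/2}\eta^{1/2}$. By (i), $|\xi|\le Cn^{9/2}\eta^{3/4}$, which is much smaller. Hence
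\[
\frac{d}{dr}\xi^2=\frac2n+O(n^7\eta^{1/4})=\frac2n+O(n^{-3}).
\]
Since $|\xi_{t_1}|^2\le Cn^9\eta^2$, we get $\Re\xi_{t_0}^2\le-\eta^{3/2}/(2n)$. Thus $\Im Z_{t_0}\ge y_*$, and $\Im Z$ is decreasing in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Realize the convergence in Proposition \ref{prop:driving} almost surely. We show that $\Gamma_N\circ p_N\to\Gamma\circ p$ uniformly in probability, and then identify the hulls.

{\em Step 1. A good event.} Fix an integer $K\ge2/\delta$. By Lemma \ref{lem:transfer}(i) and Proposition \ref{prop:derivative},
\[
\sum_{b\le b_0}\ \sum_{n^{-1/2}\le y\le b^K}\PN(T_y'<\lambda_b\wedge\sigma_M)\le Cb_0,
\]
where both sums are dyadic. Choose $M$ large and then $b_0$ small and dyadic. With probability close to one, none of these events occurs, $\zeta<\sigma_M$, and the conclusions of Lemmas \ref{lem:transfer}(iii) and \ref{lem:lift} hold. We work on this event.

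Integrate \eqref{deriv} over dyadic scales, using the smallest one for all heights below $n^{-1/2}$. For $t\le\lambda_b$ and dyadic $y\in[n^{-1/2},b^K]$ we obtain
\begin{equation}\label{vertical}
\int_{y_*}^y|(\phi^N_t)'(x+iy')|\,dy'\le Cy^\delta+Cn^{-\delta/2}\log n\le Cy^{\delta/2}.
\end{equation}
Combine this bound, for $b=b_0$, with Corollary \ref{cor:holder} and the convergence above height $y$. Letting $y\to0$ after $N\to\infty$ gives
\begin{equation}\label{unif}
\sup\{|\phi^N_s(z)-\phi_s(z)|:\ s\le\lambda_{b_0},\ \Im z\ge y_*\}\longrightarrow0.
\end{equation}

{\em Step 2. The last part of the tree.} We claim that
\begin{equation}\label{late}
|g^N_s(\phi^N_t(w))-w|\le Cb_0^{1/5}\qquad\text{for }\lambda_{b_0}\le s\le t\le\zeta,\ \Im w\ge y_*.
\end{equation}
Along a trajectory, $|F|^2\le m_rh_r(Z)/Y$, and $h_r(Z)/Y=-\dot Y/Y$. So by the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
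|g^N_s(\phi^N_t(w))-w|\le C\sqrt{(t-s)\log(1/y)}\qquad\text{if }\Im w\ge y,\ y\le\tfrac12.
\end{equation}
Let $b_n$ be the smallest dyadic number with $b_n^K\ge n^{-1/2}$. Suppose that $b_n\le b<b_0$ and $\lambda_{2b}\le s\le t\le\lambda_b$, so that $t-s\le\sqrt{2b}$. If $\Im w<b^K$, raise $w$ to height $b^K$. By \eqref{vertical} and \eqref{beurling}, this moves $g_s^N(\phi^N_t(w))$ by at most $Cb^{1/2}$. Then \eqref{cs} bounds the left side of \eqref{late} by $Cb^{1/5}$. For $s\ge\lambda_{b_n}$, \eqref{cs} with $y=y_*$ gives the bound $Cb_n^{1/4}\sqrt{\log n}\le Cb_n^{1/5}$. The backward flow increases imaginary parts, so these estimates can be composed. Their sum proves \eqref{late}.

{\em Step 3. Convergence.} Let $v=p_N(u)$ and $t=|v|$. If $t\le\tau_*$, then $\Gamma_N(v)$ and $\Gamma(p(u))$ are both uniformly small. Otherwise put $s=(t-\tau_*)\wedge\lambda_{b_0}$ and $z=g^N_s(\Gamma_N(v))$. By Lemma \ref{lem:lift} and \eqref{late},
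\[
\Im z\ge y_*,\qquad|z-U_N(v)|\le Cb_0^{1/5}+o(1),\qquad t-s\le4\sqrt{b_0}+o(1).
\]
By \eqref{unif}, $\Gamma_N(v)=\phi_s^N(z)=\phi_s(z)+o(1)$. Corollary \ref{cor:holder} shows that this is within $Cb_0^{\delta/5}+o(1)$ of $\Gamma(p(u))$, uniformly in $u$. The constant $C$ is random but does not depend on $b_0$. Since $b_0$ is arbitrarily small, the convergence follows.

{\em Step 4. The hulls.} Pass to a subsequence along which the convergence is almost sure. We already know that $\Gamma(\T_{[0,t]})\cap\HH\subset K_t$. Conversely, let $z\in\HH\setminus\Gamma(\T_{[0,t]})$. Then for some $r>0$ and all large $N$, the point $z$ is at distance at least $r$ from $K^N_t\cup\R$. So its trajectory has $R^N\ge r/2$ up to time $t$. Fix $y<r$. If this trajectory reaches height $y$ by time $t$, then Corollary \ref{cor:holder} and the convergence of derivatives give $r/2\le Cy^\delta+o(1)$. This is false for small $y$. Hence $\Im g^N_t(z)\ge y$ for all large $N$, and any limit point $w$ of $g^N_t(z)$ satisfies $z=\phi_t(w)\in H_t$.
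\end{proof}

\section{Crossing estimates and the proof of Theorem \ref{thm:embed}}

Suppose that a branch lands on the earlier hull. The landing point is then exposed, so it follows a real trajectory of the Loewner flow until the branch arrives. Infinitely many side branches must cross this trajectory first. We show that there is too little mass near a real trajectory for this to happen. In this section and the next we use the limit under $\QN$.

\subsection{Two properties of the skeleton}

\begin{lemma}\label{lem:skeleton}
Almost surely the following hold.
\begin{enumerate}
\item[(i)] Distinct skeleton points of the same height have distinct positions $U$.
\item[(ii)] Let $v$ be a skeleton point and $0\le s<|v|$. On each side of $v$ there is another skeleton point of height $|v|$ whose ancestral line leaves that of $v$ above height $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t$ be the common height, and let $u<u'$ code strict descendants of the two points. On $[u,u']$ the function $e$ takes values strictly above and strictly below $t$. Almost surely, for all intervals, Brownian local time is positive at every level in the interior of the range. This follows from the Ray-Knight theorem \cite[Ch.~XI]{RY}, applied from rational times. So $\ell^t([u,u'])>0$. If the two positions were equal, the monotonicity of $U$ would give $\mu_t$ an atom, contrary to \eqref{logbound}.

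(ii) Let $u$ be the last contour time of $v$. Then $e\ge e(u)$ on a left neighborhood of $u$. Brownian motion has no points of decrease \cite{DEK}, so there are $u_k\downarrow u$ with $e(u_k)>|v|$. The minima of $e$ on $[u,u_k]$ are less than $|v|$ and tend to $|v|$. Take the ancestor of $p(u_k)$ at height $|v|$, for large $k$. The other side is symmetric.
\end{proof}

\subsection{The crossing estimate}
Fix times $0<c_0<\dots<c_{k+1}$. Let $E_y$ be the event that there are a point $z\in y^3\Z^2$ with $|z|\le1/y$, and points $w^1,\dots,w^k\in\T$ of height greater than $c_{k+1}$, with the following properties. The trajectory $X+iY$ of $z$ satisfies $y/2\le Y\le y^{\delta/3}$ on $[c_0,c_k]$. For each $i$,
\begin{gather*}
|U(w^i_r)-X_r|>2Y_r\qquad\text{for }r\in[c_0,c_{i-1}],\\
\int_{c_{i-1}}^{c_i}\one\{|U(w^i_r)-X_r|\le Y_r/2\}\,Y_r^{-3/2}\,dr\ge2.
\end{gather*}

\begin{lemma}\label{lem:crossing}
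The event $E_y$ has probability at most $Cy^{k\delta/6-8}$, where $C$ depends on $k$ and on the $c_i$.
\end{lemma}

\begin{proof}
Fix $z$, and consider the finite system under $\PP$, stopped when $Y$ reaches $y/4$. Call a particle \emph{close} if $|U_j-X|\le Y$. Give each particle $k$ inherited weights $w^{(1)}_j,\dots,w^{(k)}_j$, which start from zero. The weight $w^{(i)}_j$ grows at rate $Y^{-3/2}$ while the particle is close during $[c_{i-1},c_i]$, provided that its lineage was never close during $[c_0,c_{i-1}]$. At most one of the weights of a particle is nonzero.

Put $B_i=n^{-1}\sum_jw_j^{(i)}$, and let $A_i$ be its compensator in \eqref{weights}. Then
\[
\dot A_i\le Y^{-3/2}\mu_r([X-Y,X+Y])\le2Y^{-1/2}h_r(Z)=-2Y^{-1/2}\dot Y.
\]
On the event $Y_{c_0}\le2y^{\delta/3}$ we therefore have $A_i\le\eta:=6y^{\delta/6}$. From time $c_0$ on, the processes $B_i+\eta-A_i$ are nonnegative local martingales of finite variation with no common jumps. Their product is a supermartingale. So the conditional expectation of $\prod_iB_i(c_k)$ at time $c_0$ is at most $\eta^k$.

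At time $c_k$, the sets $\{j:w_j^{(i)}\ge1\}$ are disjoint and have at most $nB_i$ elements. The conditional probability that all of them have descendants at time $c_{k+1}$ is at most $C\prod_iB_i(c_k)$. Since $\NN(\zeta>c_0)\le2/c_0$, this event has $\NN$-measure at most $C\eta^k$.

If $E_y$ occurs, then by the convergence of trajectories and lineages this finite event occurs, for the same $z$, for all large $N$. There are at most $Cy^{-8}$ choices of $z$. Apply \eqref{mixture} and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}
Fix $k>48/\delta$. By Lemma \ref{lem:crossing}, almost surely there is no choice of rational $c_i$ for which $E_y$ holds for all small dyadic $y$.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
{\em Step 1. The trajectory of a tip.} Let $v$ be a skeleton point of height $t>0$. By Corollary \ref{cor:holder} and \eqref{beurling}, the map $g_r\circ\phi_t$ sends $\{w\in\HH:|w-U(v)|\le2y\}$ to a set of diameter at most $Cy^{\delta/2}$, for every $r\le t$. So the limit
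\[
x_r=\lim_{w\to U(v)}g_r(\phi_t(w))
\]
exists uniformly in $r\in[0,t]$. It is continuous in $r$, and it satisfies $x_t=U(v)$ and $\phi_r(x_r)=\Gamma(v)$.

We claim that $\Gamma(v)\in H_s$ for every $s<t$. Suppose that this fails for some $s$. Then $x_r$ is real for $r\in[s,t]$. Since $|\phi_t'(U(v)+iy)|\ge cy$, Koebe's theorem provides for small $y$ a point $z\in y^3\Z^2$ with $|g_t(z)-U(v)-iy|<y/2$. It has $|z|\le1/y$, and its trajectory satisfies
\begin{equation}\label{shadow}
|Z_r-x_r|\le Cy^{\delta/2},\qquad y/2\le Y_r\le Cy^{\delta/2},\qquad r\in[s,t].
\end{equation}

{\em Step 2. The lineage does not follow the trajectory.} Suppose that $x_r=U(v_r)$ for all $r\in[s,t]$. Put $\varrho=y^{\delta/2}$. There are $c/\varrho$ disjoint balls of radius $\varrho$ in $\T$, centered on the ancestral line of $v$, whose points have heights in $[s,t]$. Since $e$ is $\frac49$-H\"older, the contour spends time at least $c\varrho^{9/4}$ in each of them. A point of height $r$ in such a ball has position within $C\varrho^{3/4}$ of $Z_r$. Therefore
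\[
\log\frac{Y_s}{Y_t}=\int_s^t\!\int\frac{\mu_r(dx)}{|Z_r-x|^2}\,dr\ge c\varrho^{-1}\varrho^{9/4}\varrho^{-3/2}=cy^{-\delta/8}.
\]
This contradicts \eqref{shadow} for small $y$.

{\em Step 3. The lineage does not reach the trajectory.} By Step 2 and symmetry, we may assume that there are $s<c_0<t'\le t$, with $c_0$ rational, such that
\[
U(v_r)<x_r\ \text{ for }r\in[c_0,t'),\qquad U(v_{t'})=x_{t'}.
\]
We choose $w^i$ and $c_i$ inductively. By Lemma \ref{lem:skeleton}(ii), there is a skeleton point $w^i$ of height $t'$, to the right of $v_{t'}$, which branches off above height $c_{i-1}$. By Lemma \ref{lem:skeleton}(i), $U(w^i)>x_{t'}$. So there is a rational $c_i\in(c_{i-1},t')$ with $U(w^i_{c_i})>x_{c_i}$. Finally, take a rational $c_{k+1}\in(c_k,t')$.

We check that $E_y$ holds for all small $y$. On $[c_0,c_{i-1}]$ the lineage of $w^i$ is that of $v$, which stays at a positive distance from $x_r$. With \eqref{shadow}, this gives the first condition. Also, $U(w^i_r)-X_r$ vanishes at some time $r_*\in[c_{i-1},c_i]$. Put $Y_*=Y_{r_*}$. During a time $Y_*^{7/5}$ before and after $r_*$, the trajectory moves by $o(Y_*)$, by \eqref{logbound}. So does the lineage, since $U$ is $\frac34$-H\"older. The integral in the definition of $E_y$ is thus at least $cY_*^{-1/10}$, which tends to infinity with $1/y$. This contradiction proves the claim.

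{\em Step 4. Injectivity.} The claim shows that $\Gamma(v)\in K_t\setminus K_s$ for $s<t$. Hence $\Gamma(v)\ne\Gamma(v')$ whenever $|v'|<t$. Now let $v'$ be a skeleton point of height $t$ with $\Gamma(v')=\Gamma(v)$. By Step 1, both $U(v)$ and $U(v')$ are the limit of $g_r(\Gamma(v))$ as $r\uparrow t$. So $v'=v$, by Lemma \ref{lem:skeleton}(i).
\end{proof}

\section{Collisions and the proof of Theorem \ref{thm:fill}}\label{sec:fill}

Particles of the finite system never collide. In the limit, however, the gaps between families close. Each such collision produces a loop in the hull.

\begin{lemma}\label{lem:collision}
Fix $s>0$ and a compact interval $I$. Almost surely the following holds. If $U(v_s)$ lies in the interior of $I$ for some $v$ with $|v|>s$, then the set $\{v:|v|>s,\ U(v_s)\in I\}$ contains two distinct points with the same height and the same position.
\end{lemma}

\begin{proof}
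{\em Step 1.} In the finite system, let $\A_t$ be the set of descendants at time $t$ of the particles that lie in $I$ at time $s$. Write $j\sim k$ if $j$ and $k$ have the same ancestor at time $s$. We call the equivalence classes families. With all indices in $\A_t$, put
\[
q_j=\frac1n\sum_{k\not\sim j}\frac1{(U_j-U_k)^2},\qquad Q=\frac1{2n}\sum_jq_j,\qquad S=\frac1n\sum_jq_j^2.
\]
At an event of particle $j$, the process $Q$ jumps by $\pm q_j/n$. Between events, \eqref{coulomb} gives
\[
\dot Q=\frac{2\alpha}{n^3}\sum_{\substack{j<k\\ j\not\sim k}}\frac1{(U_j-U_k)^2}\Big(\sum_{l\ne j,k}\frac1{(U_j-U_l)(U_k-U_l)}-\frac2{(U_j-U_k)^2}\Big),
\]
where $l$ runs over all particles. The terms with $l\notin\A_t$ are positive.

Consider three particles of $\A_t$, in order, with successive gaps $d_1,d_2$. Suppose that the first two belong to one family and the third to another. Then they contribute $2\alpha P$ to $n^3\dot Q$ and $2P$ to $n^3S$, where $P=d_2^{-2}(d_1+d_2)^{-2}$. The mirror case is the same. If they belong to three different families, they contribute $2\alpha P'$ and $4P'$, where
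\[
P'=\frac{d_1^2+d_1d_2+d_2^2}{d_1^2d_2^2(d_1+d_2)^2}.
\]
So before $\sigma_M$, and while different families are at least $\eps$ apart,
\[
\dot Q\ge\tfrac\alpha2S-\frac C{n\eps^4}.
\]
For large $n$, the jumps contribute at most $\frac14Se^{-Q/2}$ to the drift of $e^{-Q/2}$. The total drift of $e^{-Q/2}$ is therefore at most $C/(n\eps^4)$.

Fix $\tau>0$. Consider the event that, after time $s+\tau$, the families stay $\eps$ apart and $\A$ dies out before $\sigma_M$. Since $Q=0$ at extinction, optional stopping bounds the conditional probability of this event at time $s+\tau$ by
\begin{equation}\label{nocollision}
e^{-Q_{s+\tau}/2}+C/(n\eps^4).
\end{equation}

{\em Step 2.} We show that $Q_{s+\tau}$ is large when $\tau$ is small. Fix $\tau_0\ge\tau$ and $\beta\in(0,1)$. Let $m^{(i)}$ be the masses of the families at time $s+\tau$. The event that $\sum_im^{(i)}<\beta$ and $\A_{s+2\tau_0}\ne\emptyset$ has $\NN$-measure at most $4\beta/(s\tau_0)$. The number of descendants of one particle after a time $\tau$ has second moment $1+n\tau$. Hence $\NN[\sum_i(m^{(i)})^2]\le\tau+1/n$. For large $n$, the event $\sum_i(m^{(i)})^2>\sqrt\tau$ thus has measure at most $2\sqrt\tau$.

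Suppose that $\sum_im^{(i)}\ge\beta$, that $\sum_i(m^{(i)})^2\le\sqrt\tau$, and that $s+\tau<\sigma_M$. Put $d=6M\sqrt\tau/\beta^2$. For small $\tau$ we can cover $[-M,M]$ by at most $3M/d$ intervals of length $d$. Counting pairs in the same interval with the Cauchy-Schwarz inequality gives
\[
2d^2Q_{s+\tau}\ge\frac{\beta^2d}{3M}-\sqrt\tau=\sqrt\tau.
\]
So $Q_{s+\tau}\ge c\beta^4/\sqrt\tau$.

{\em Step 3.} Let $B$ be the event that the conclusion of the lemma fails, although $U(v_s)$ lies in the interior of $I$ for some $v$ with $|v|>s+2\tau_0$. On $B$, we have $\A_{s+2\tau_0}\ne\emptyset$ for all large $N$. Moreover, there is a random $\eps>0$ such that, for all large $N$, the families stay $\eps$ apart after time $s+\tau$. Otherwise compactness would give two points of the set in the lemma with equal heights and positions, at tree distance at least $2\tau$.

Apply \eqref{mixture}, \eqref{nocollision} and Step 2. Let $N\to\infty$ and then $\eps\to0$. We find that the probability of $B$ is at most
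\[
\limsup_N\QN(\sigma_M\le\zeta)+C\big(\beta/\tau_0+\sqrt\tau+e^{-c\beta^4/\sqrt\tau}\big),
\]
with constants depending on $s$ and $M$. Let $\tau\to0$, then $\beta\to0$, then $M\to\infty$. As $\tau_0$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fill}]
We may assume that Lemma \ref{lem:collision} holds for all rational $s$ and all intervals $I$ with rational endpoints.

Let $\mathcal S$ be the subtree of descendants of a skeleton point. By Lemma \ref{lem:skeleton}, there is a rational level $s$ at which $\mathcal S$ contains three skeleton points with distinct positions. Choose $I$ around the middle position and strictly between the other two. By monotonicity, every point of height $s$ with position in $I$ belongs to $\mathcal S$. So $\mathcal S$ contains distinct points $v,v'$ with the same height and position. They satisfy $\Gamma(v)=\Gamma(v')$.

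The interior of the arc from $v$ to $v'$ lies in the skeleton, where $\Gamma$ is injective. Hence the image of this arc contains a Jordan curve. If $\mathcal S\subset\T_{[0,t]}$, this curve is disjoint from $H_t$. Since $H_t$ is connected and unbounded, the region enclosed by the curve lies in $K_t$.

Finally, strict local maxima of $e$ are dense. So every point of $\T_{[0,t]}$ is a limit of subtrees $\mathcal S\subset\T_{[0,t]}$ whose diameters tend to zero. By Theorem \ref{thm:limit}, every point of $K_t$ is therefore a limit of interior points. The hull $K_t$ is closed in $\HH$, and it is nonempty by Theorem \ref{thm:embed}.
\end{proof}

\end{document}
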